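\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand\theassumption{A\arabic{assumption}}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\P{\mathrm{P}}\def\E{\mathrm{E}}\def\one{\mathit{1}}
\def\bp{\mathbf{p}}\def\bq{\mathbf{q}}\def\bz{\mathbf{z}}\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}\def\bg{\mathbf{g}}\def\bb{\mathbf{b}}\def\be{\mathbf{e}}
\def\bD{\mathbf{D}}\def\cS{\mathcal{S}}\def\cK{\mathcal{K}}\def\cF{\mathcal{F}}
\def\mm{\mathfrak{m}}
\allowdisplaybreaks

\begin{document}

\title{Learning at Every Arrival Stabilizes Queueing Games\\ and Converges to Equilibrium}
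\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study queueing games in which the population strategy receives a Robbins--Monro update at every arrival. The system is never reset, the initial strategy may overload it, and the stability region is unknown. We prove that if customers can balk, learning stabilizes the system. This holds for a class of models that includes multiclass networks under arbitrary non-idling disciplines. Under a regularity condition on the stable strategies, the process also converges almost surely to equilibrium whenever the game is strictly monotone or has a coercive potential. Without balking, we prove convergence throughout the capacity region for parallel GI/G/1 queues and, with a capped step size, for route choice in every FCFS Kelly network. These results answer a question of Ravner and Snitkovsky.
\end{abstract}

\section{Introduction}

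This paper shows how a steady state and an equilibrium can arise together from simple adaptive behavior in a queueing system. Since Edelson and Hildebrand \cite{EH}, the analysis of unobservable queues has rested on two premises (see \cite{HH}). Customers are supposed to keep the system stable even when potential demand exceeds capacity, and they are supposed to play a best response to the resulting steady state. We derive both premises from a learning rule that knows neither the stationary utilities nor which strategies are stable.

Ravner and Snitkovsky \cite{RS} gave a general stochastic-approximation (SA) algorithm for such games. It holds the strategy fixed during a regeneration cycle and updates it when the system empties. They prove convergence when the game has a potential and all strategies are stable, or when a suitable set of stable strategies is known in advance. They leave two problems open. One is to make rigorous the claim that rationality imposes stability \cite[App.~D]{RS}. The other is to prove convergence of a scheme that updates at every arrival, which they suggest might cope with unstable strategies \cite[Sec.~6]{RS}.

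The obstacle is that the usual theory of SA needs the queue to relax much faster than the strategy moves. In overload there is no steady state to relax to. The updates grow with the backlog, the strategy can overshoot, and the backlog keeps influencing the updates long after the strategy that caused it has been abandoned.

Our approach is to prove stability first, by arguments that do not refer to any stationary distribution. We then show that a weak form of stability, namely that the system empties with positive upper frequency, already forces almost-sure convergence.

\subsection{A motivating example -- Two overloaded queues in parallel}\label{sec:motivation}

Customers arrive as a Poisson process of rate $4$. Each joins one of two unobservable FCFS queues with exponential service of rate $1$, or balks. At workloads $x=(x^{[1]},x^{[2]})$ the expected values of the three actions are
\[
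\bv(x)=(R-1-x^{[1]},\;R-1-x^{[2]},\;0).
\]
A strategy $\bp$ is stable exactly when $p_1,p_2<1/4$. Elsewhere a cycle may never end, and an algorithm that waits for its end may stall.

\textbf{Truncated cycles.} The remedy proposed in \cite[App.~D]{RS} is to cut cycle $n$ after $\beta_n$ arrivals and restart from the empty state. With the tuning used there, $\beta_n=n$ and step size $1/n$, the update is
\begin{equation}\label{eq:trunc}
\bp^{(n+1)}=\pi_\Delta\Big(\bp^{(n)}+\frac1n\sum_{j=1}^{L\wedge n}\bv(X_j)\Big),
\end{equation}
where $L$ is the cycle length and $\pi_\Delta$ is the projection onto the simplex. It is conjectured there that the iterate is absorbed in the stability region whenever the mean utility equals $-\infty$ outside that region and tends to $-\infty$ at its boundary. The example satisfies this condition, but the conclusion fails for this tuning (see Appendix~\ref{app:counter}).

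\begin{proposition}\label{prop:counter}
If $R$ is large enough and $\bp^{(1)}=(1,0,0)$, then with positive probability every iterate of \eqref{eq:trunc} is unstable.
\end{proposition}

\textbf{Updating at every arrival.} Now let the system run without interruption, and set
\[
\bp_{n+1}=\pi_\Delta\big(\bp_n+\bv(X_n)/n\big),
\]
where $X_n$ is the state found by customer $n$. Our results show that, from every initial strategy, $\bp_n$ is unstable only finitely often and converges almost surely to the unique equilibrium.

\subsection{Outline and main results}

\textbf{Theoretical results.} Section~\ref{sec:model} formulates queueing games with unstable strategies and proves that a stable equilibrium exists (Lemma~\ref{lem:exist}). Section~\ref{sec:SA} shows that learning with a balking option stabilizes the system (Theorem~\ref{thm:stab}) and that stability implies convergence (Theorem~\ref{thm:crit}). Together these give our main result, Theorem~\ref{thm:main}. It covers the feedback used in \cite{RS}, and also a feedback that needs only head counts and no model of the service system. Proposition~\ref{prop:rate} gives an almost-sure rate of $n^{-1/2+o(1)}$.

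\textbf{Applications.} Section~\ref{sec:app} treats games in which customers may be unable to balk. For parallel GI/G/1 queues (Theorem~\ref{thm:par}) and for FCFS Kelly networks of any topology (Theorem~\ref{thm:kelly}), learning converges whenever at least one strategy is stable. All proofs are in the appendices.

\subsection{Related literature}

\textbf{Learning in queueing games.} The closest work is \cite{RS}. Earlier, Altman and Shimkin \cite{AS} and Buche and Kushner \cite{BuK} studied learning in an observable processor-sharing queue. Dong, Light and Tong \cite{DLT} compute stationary equilibria of measure-dependent Markov systems; their queueing application uses an ergodicity bound valid across the parameter set. Knight, Palmer-Liyu and Hutton \cite{KPH} explore population dynamics in queues by simulation. Gaitonde and Tardos \cite{GT} deduce stability from no-regret learning, given spare capacity, in a different model whose players are the queues.

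\textbf{Stochastic approximation with Markov noise.} The standard theory assumes ergodicity under each fixed parameter \cite{KY,ATV}. Chong and Ramadge \cite{CR} allow updates within the busy periods of a stable queue. Comte, Jonckheere, Sanders and Senen-Cerda \cite{CJSS} allow unstable policies in a policy-gradient method, and prove convergence with high probability from a start near an optimum. Our conclusions hold with probability one from every start. We use the projection inequality of online gradient descent \cite{Z}. The last step of our convergence proof is the Lyapunov argument of the ODE method \cite{Be,KY}.

\textbf{Selfish routing in queueing networks.} Our applications are based on the games of Bell and Stidham \cite{BS} and of Cohen and Kelly \cite{CK}. Borkar and Kumar \cite{BoK} study Ces\`aro convergence of a routing scheme driven by measured delays. Como et al.\ \cite{Co} treat slowly adapting route choice in deterministic acyclic networks. Parlakt\"urk and Kumar \cite{PK} show that self-interested routing can destabilize a network. Our analysis of Kelly networks uses fluid limits \cite{D,DM} and Bramson's entropy function \cite{Br}, which we apply backward in time and at loads that need not be subcritical.

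\subsection{Notation}

Vectors in $\mathbb R^k$ are bold, and a prime denotes transposition. We write $\be_i$ for the unit vectors, $\be$ for their sum, $\|\cdot\|$ for the Euclidean norm and $|\cdot|$ for the $\ell^1$ norm. The simplex is $\Delta$, and topological terms for its subsets are relative to $\Delta$. The $L^r$ norm of a random variable is $\|\cdot\|_r$, and $\one(\cdot)$ is an indicator. The letters $c,C$ denote positive constants that may change from line to line.

\section{Model and preliminaries}\label{sec:model}

\textbf{The model.} Customers arrive as a renewal process of rate $\lambda$ and choose among the actions $1,\dots,k$. Customer $n$ finds the state $X_n$ and takes the action $a_n$. The state space is a measurable space with an empty state $0$, and
\[
X_1=0,\qquad X_{n+1}=\Psi(X_n,a_n,\xi_n).
\]
The iid variables $\xi_n$ carry the interarrival times and the randomness of service. The action $a_n$ is drawn from a distribution $\bq_n\in\Delta$ by inverting a uniform variable $U_n$. The $U_n$ are iid and independent of the $\xi_n$, and $\bq_n$ is measurable with respect to $\cF_n=\sigma(U_m,\xi_m:m<n)$.

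\begin{assumption}\label{as:sys}
There are a backlog vector $\bb(x)\in\mathbb R_+^k$, vanishing exactly at $x=0$, and variables $Y_n=Y(\xi_n)\ge0$ with finite moments of all orders, such that:
\begin{enumerate}
\item[(i)] $b_i(X_{n+1})\le b_i(X_n)+\one(a_n=i)Y_n$ for all $i$;
\item[(ii)] for each $M>0$ there is $\zeta_M>0$ such that, from any state and after any action, $|\bb(X_{n+1})|\le(|\bb(X_n)|-M)^+$ with probability at least $\zeta_M$.
\end{enumerate}
\end{assumption}

The process with $\bq_n\equiv\bp$ is called \emph{frozen} at $\bp$, and its law is $\P_\bp$. Put $L=\inf\{n\ge1:X_{n+1}=0\}$ and $\ell(\bp)=\E_\bp L$. The \emph{stability region} is $\cS=\{\bp:\ell(\bp)<\infty\}$. For $\bp\in\cS$, the stationary state $X(\bp)$ satisfies
\begin{equation}\label{eq:cycle}
\ell(\bp)\,\E f(X(\bp))=\E_\bp\sum_{j=1}^Lf(X_j).
\end{equation}

\textbf{Feedback and utility.} Learning is driven by a vector $\bg(\bq,x)$ of one of two kinds.
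\begin{enumerate}
\item[(F)] \emph{Forecasts.} As in \cite{RS}, $\bg(\bq,x)=\bv(x)$ lists the values of the actions at state $x$. We assume $\|\bv(x)\|\le C(1+|\bb(x)|)^d$ for some $d$.
\item[(H)] \emph{Head counts.} Arrivals are Poisson. Action $i$ earns $R_i$ and costs $C_i>0$ per unit of time in the system. With $N_i(x)$ the number of customers present who took action $i$,
\[
g_i(\bq,x)=R_i-\frac{C_iN_i(x)}{\lambda q_i}.
\]
\end{enumerate}
For $\bp\in\cS$ the utility of action $i$ is $u_i(\bp)=\E g_i(\bp,X(\bp))$. Under (H), PASTA and Little's law show that this is the mean utility of the customers who take action $i$, even when their delays depend on later arrivals. At $p_i=0$ we then define $u_i$ by continuity, as Lemma~\ref{lem:cont} permits.

\begin{assumption}\label{as:reg}
The set $\cS$ is open and nonempty, and $\sup_{\bp\in\cK}\E_\bp L^r<\infty$ for every $r$ and every compact $\cK\subseteq\cS$.
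\end{assumption}

\begin{lemma}\label{lem:cont}
Under \ref{as:sys} and \ref{as:reg}, $\bu$ is well defined and continuous on $\cS$. For each $I\subseteq\{1,\dots,k\}$, the functions $u_i$, $i\in I$, are infinitely differentiable on the set of stable strategies with support $I$.
\end{lemma}

The next assumption says that customers may balk, and that an action looks bad when many of those who took it are still waiting.

\begin{assumption}\label{as:balk}
Action $k$ has $b_k\equiv0$ and $g_k\equiv0$. There are a constant $R$ and a nondecreasing unbounded function $\varphi\ge0$ such that $g_i(\bq,x)\le R-\varphi(b_i(x))$ for all $i$.
\end{assumption}

\begin{example}\label{ex:net}
Take a multiclass network with Poisson arrivals and finitely many routes of finite length. Each action other than balking selects a route, and perhaps a priority. The discipline is any non-idling rule that starts afresh when the network empties. If service times are bounded, let $b_i$ be the total remaining work of the customers who took action $i$. If service times are exponential and are not anticipated by the discipline, let $b_i$ be their total number of remaining service stages. In both cases \ref{as:sys} holds, because the next arrival can be preceded by any given amount of service. Since $b_i\le CN_i$, Assumption~\ref{as:balk} holds under (H). No condition on the arrival rate is involved.\hfill$\diamond$
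\end{example}

\textbf{Equilibrium strategy.} Stability is part of our solution concept.

\begin{definition}
A strategy $\bp\in\cS$ is a (symmetric Nash) equilibrium if $\bu(\bp)'(\bz-\bp)\le0$ for all $\bz\in\Delta$. The set of equilibria is $\cS^e$.
\end{definition}

We say that the \emph{boundary repels} if, for some $\bz\in\cS$, we have $\bu(\bp)'(\bz-\bp)\to\infty$ whenever $\bp\in\cS$ approaches a point of $\Delta\setminus\cS$. When $\bz$ is the strategy of always balking, this is the boundary condition proposed in \cite[App.~D]{RS}. It turns out to hold automatically.

\begin{lemma}\label{lem:exist}
Assume \ref{as:sys} and \ref{as:reg}. If \ref{as:balk} holds, the boundary repels. If the boundary repels, an equilibrium exists.
\end{lemma}

\textbf{Deterministic dynamics.} Customers who knew $\bu$ could follow the projected dynamical system \cite{DN}. Its \emph{solutions} are the locally Lipschitz curves in $\cS$ such that, for almost every $t$,
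\begin{equation}\label{eq:ode}
\big(\bu(\bp(t))-\dot\bp(t)\big)'\big(\bz-\bp(t)\big)\le0\qquad\text{for all }\bz\in\Delta.
\end{equation}

\begin{assumption}\label{as:lyap}
There is a continuous $\Lambda:\cS\to\mathbb R$ with compact sublevel sets such that $\Lambda(\cS^e)$ has empty interior, and $\Lambda(\bp(t))<\Lambda(\bp(0))$ for $t>0$ along every solution with $\bp(0)\notin\cS^e$.
\end{assumption}

The game is \emph{strictly monotone} if $(\bu(\bp)-\bu(\bq))'(\bp-\bq)<0$ for distinct $\bp,\bq\in\cS$. A \emph{coercive potential} is a $C^1$ function $\Phi:\cS\to\mathbb R$ with compact sublevel sets whose derivative at $\bp$ in each direction $\bz-\bp$, $\bz\in\Delta$, is $-\bu(\bp)'(\bz-\bp)$.

\begin{lemma}\label{lem:lyap}
Assume \ref{as:sys} and \ref{as:reg}. Then \ref{as:lyap} holds if the game has a coercive potential. It also holds if the game is strictly monotone and the boundary repels, in which case the equilibrium is unique.
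\end{lemma}

\section{Learning and stochastic approximation}\label{sec:SA}

\subsection{The update rule}

Starting from any $\bp_1\in\Delta$, set
\begin{equation}\label{eq:rule}
\bq_n=(1-\epsilon_n)\bp_n+\frac{\epsilon_n}{k}\be,\qquad
\bg_n=\bg(\bq_n,X_n),\qquad
\bp_{n+1}=\pi_\Delta(\bp_n+\gamma_n\bg_n).
\end{equation}
Under (F) we take $\epsilon_n=0$. Under (H) every action must be tried, and we take $\epsilon_n=1/\log(n+2)$.

Fix $\gamma_0>0$ and $\alpha\in(1/2,1]$. The steps $\gamma_n=\gamma_0n^{-\alpha}$ are called \emph{standard}. More generally, steps are \emph{admissible} if $\gamma_n$ is positive, nonincreasing and $\cF_n$-measurable, $\gamma_n\le\gamma_0n^{-\alpha}$, and $\sum_n\gamma_n=\infty$ almost surely.

The projection satisfies $(\bp_n+\gamma_n\bg_n-\bp_{n+1})'(\bz-\bp_{n+1})\le0$ for $\bz\in\Delta$. Therefore
\begin{equation}\label{eq:proj}
\gamma_n\bg_n'(\bz-\bp_{n+1})\le\tfrac12\|\bp_n-\bz\|^2-\tfrac12\|\bp_{n+1}-\bz\|^2.
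\end{equation}
Dividing by $\gamma_n$ and summing by parts, and recalling that $\Delta$ has diameter $\sqrt2$, we get
\begin{equation}\label{eq:regret}
\sum_{m=1}^n\bg_m'(\bz-\bp_{m+1})\le\frac1{\gamma_n}.
\end{equation}
Both inequalities hold on every sample path, however large the feedback is.

\subsection{Convergence and main result}

Our first theorem assumes nothing about the stability region or the stationary utilities.

\begin{theorem}\label{thm:stab}
Suppose \ref{as:sys} and \ref{as:balk} hold and the steps are standard. Then almost surely:
\begin{enumerate}
\item[(i)] $\lim_{M\to\infty}\limsup_n\frac1n\sum_{m\le n}\one(|\bb(X_m)|>M)=0$;
\item[(ii)] $\liminf_n\frac1n\sum_{m\le n}\one(X_m=0)>0$;
\item[(iii)] every weak limit point of the empirical distributions of $\bp_1,\dots,\bp_n$ gives probability one to $\cS$.
\end{enumerate}
\end{theorem}

The proof compares the learners with a customer who always balks. By \eqref{eq:regret}, few customers add to a backlog that is already large. Such a backlog might still persist because other classes starve it. We exclude this by balancing upward and downward crossings of a high level.

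\begin{theorem}\label{thm:crit}
Suppose \ref{as:sys}, \ref{as:reg} and \ref{as:lyap} hold and the steps are admissible. Almost surely on the event
\begin{equation}\label{eq:event}
\limsup_{n\to\infty}\frac1n\sum_{m\le n}\one(X_m=0)>0,
\end{equation}
the sequence $\bp_n$ eventually stays in a compact subset of $\cS$, and its distance from $\cS^e$ tends to zero.
\end{theorem}

When the conclusion of Theorem~\ref{thm:crit} holds with probability one, we say that \emph{learning converges}. To prove the theorem we show that frequent regeneration brings the strategy back to some compact part of $\cS$ infinitely often. There, a change of measure compares each cycle with a frozen one. Combining the two theorems with Lemmas~\ref{lem:exist} and \ref{lem:lyap} gives the main result.

\begin{theorem}\label{thm:main}
Suppose \ref{as:sys}--\ref{as:balk} hold. Suppose also that the game is strictly monotone, or has a coercive potential, or more generally satisfies \ref{as:lyap}. Then learning with standard steps converges from every initial strategy, stable or not, under either kind of feedback.
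\end{theorem}

\subsection{Discussion of assumptions}

None of $\bb$, $\cS$ and $\Lambda$ is an input to \eqref{eq:rule}. This matters because a network can be unstable even when all its nominal loads are below one \cite{RySt}. Theorem~\ref{thm:stab} applies to every network in Example~\ref{ex:net}, whatever its stability region is.

Assumption~\ref{as:reg} concerns only the frozen process, and the moments may blow up at any rate near the boundary of $\cS$. We do ask for more moments than \cite{RS}, and we have not tried to minimize their number. In applications, \ref{as:sys}(ii) requires interarrival times with unbounded support. Lemma~\ref{lem:moments} in Appendix~\ref{app:appl} reduces the moment bounds to a drift estimate.

Assumption~\ref{as:lyap} concerns only the noiseless dynamics, and rules out cycling. When $\cS=\Delta$ every potential is coercive, so the potential games of \cite{RS} are included. In strictly monotone games no potential is needed.

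\subsection{Rate of convergence}

An initial period of overload does not affect the asymptotic rate.

\begin{proposition}\label{prop:rate}
In Theorem~\ref{thm:crit}, take feedback (F) and $\gamma_n=\gamma_0/n$. Suppose that $\cS^e=\{\bp^e\}$ and that $\bu(\bp)'(\bp^e-\bp)\ge\kappa\|\bp-\bp^e\|^2$ near $\bp^e$, where $2\kappa\gamma_0\ge1$. Then almost surely on \eqref{eq:event}, $\|\bp_n-\bp^e\|=O(n^{-\beta/2})$ for every $\beta<1$.
\end{proposition}

\section{Applications}\label{sec:app}

We now verify the assumptions in two classical models. In both we also dispense with balking, so that the learners must find a way of carrying the entire demand.

\subsection{Unobservable GI/G/1 queues in parallel}

Each action selects a separate FCFS single-server queue, except that one action may be balking, with value zero. Let $A$ be a generic interarrival time and $B_i$ a generic service time at queue $i$, with mean $1/\mu_i$. All these times are independent. The state is the vector of workloads, and the feedback is $v_i(x)=\E\,\nu_i(x^{[i]}+B_i)$.

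\begin{theorem}\label{thm:par}
Suppose that $A$ has unbounded support. For each queue $i$, suppose that $B_i$ has moments of all orders, that $\P(B_i>A)>0$, and that $\nu_i$ is Lipschitz and strictly decreases to $-\infty$. If balking is allowed, or if $\lambda<\sum_i\mu_i$, then the equilibrium is unique and learning with standard steps converges to it.
\end{theorem}

The corresponding result for updates at regeneration times \cite[Sec.~4.1]{RS} assumes $\lambda<\min_i\mu_i$. The load condition in Theorem~\ref{thm:par} cannot be weakened, since otherwise no strategy is stable.

\subsection{Route choice in Kelly networks}

There are $J$ FCFS stations, and service at station $j$ is exponential with rate $\mu_j$. Arrivals are Poisson. A route is a finite sequence of stations, possibly empty and possibly with repetitions. Each action draws a route from its own finite list with fixed positive probabilities. Several origin--destination pairs are covered by letting an action prescribe one route for each pair.

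Action $i$ earns $R_i$ and makes $n_{ij}$ visits to station $j$ on average. Time in the network costs $c_w>0$ per unit. With $Q_j$ the number of customers at station $j$, the loads and the forecasts are
\[
\rho_j(\bp)=\frac{\lambda}{\mu_j}\sum_ip_in_{ij},\qquad
v_i(x)=R_i-c_w\sum_jn_{ij}\frac{Q_j+1}{\mu_j}.
\]
We use Kelly's theorem \cite[Sec.~3.1]{K}: the frozen network is positive recurrent exactly when all $\rho_j<1$, and the stationary mean number of action-$i$ customers at station $j$ is then $\lambda p_in_{ij}/(\mu_j(1-\rho_j))$. Thus (F) and (H) give the same utilities, and
\begin{equation}\label{eq:kellypot}
\Phi(\bp)=-\sum_iR_ip_i-\frac{c_w}{\lambda}\sum_j\log(1-\rho_j(\bp))
\end{equation}
is a convex coercive potential. Its minimizers are the equilibria, known here as Wardrop equilibria. By strict convexity of $-\log$, they all induce the same loads.

\begin{theorem}\label{thm:kelly}
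Consider any such network in which at least one strategy is stable.
\begin{enumerate}
\item[(a)] If balking is allowed, learning with standard steps converges under both (F) and (H).
\item[(b)] With or without balking, learning converges under (F) with the steps
\begin{equation}\label{eq:cap}
\gamma_n=\min\Big\{\frac{\gamma_0}{n^\alpha},\ \frac1{M_n^2\log M_n}\Big\},\qquad M_n=2+\max_{m\le n}|Q(m)|,
\end{equation}
where $Q(m)$ is the vector of queue lengths found by customer $m$.
\end{enumerate}
\end{theorem}

The difficulty in part (b) is that a long queue need not indicate an overloaded station. It may have been fed by an old backlog upstream, and it can then push the strategy in the wrong direction. We show that such misleading times carry an arbitrarily small share of the cumulative queue length, apart from a term linear in time (Lemma~\ref{lem:mislead}). The cap \eqref{eq:cap} keeps the strategy nearly constant on the time scale of a large backlog, but still allows it to move an infinite total distance.

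\section{Concluding remarks}

For the games treated here, neither the steady state nor the equilibrium has to be postulated. Both result from small adjustments made by successive customers in one running system. With a balking option, the adjustments can be based on head counts alone.

Our results are asymptotic. They do not bound the length of the initial transient, which under the cap \eqref{eq:cap} may be very long. We do not know whether Theorem~\ref{thm:kelly}(b) holds without the cap, or with head counts. It would also be useful to find the weakest moment conditions under which \eqref{eq:rule} converges.

\appendix

\section{Proofs}

By ``the strong law'' we mean the strong law of large numbers for martingale differences with bounded second moments.

\subsection{Proof of Lemma~\ref{lem:cont}}\label{app:cont}

Within a cycle, $|\bb(X_j)|\le Y_1+\dots+Y_L$ and $N_i(X_j)\le L$. By Cauchy--Schwarz,
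\[
\E_\bp(Y_1+\dots+Y_L)^r\le\sum_l l^r(\E Y^{2r})^{1/2}\,\P_\bp(L=l)^{1/2}.
\]
So if $W$ is one of $L$, $\sum_{j\le L}v_i(X_j)$ or $\sum_{j\le L}N_i(X_j)$, then all moments of $W$ are locally bounded on $\cS$.

Write $\E_\bp W=\sum_lT_l(\bp)$ with $T_l(\bp)=\E_\bp[W;L=l]$. Conditioning on the actions expresses $T_l$ as a linear combination of the monomials $p_{a_1}\cdots p_{a_l}$. The absolute values of its terms sum to at most $\E_\bp[|W|;L=l]$, which is $O(l^{-r})$ for every $r$, locally uniformly on $\cS$. Hence $\E_\bp W$ is continuous. Taking $m$ derivatives along the face with support $I$ multiplies each term by at most $(Cl/\min_{i\in I}p_i)^m$ in absolute value. Hence $\E_\bp W$ is smooth there.

If $W=\sum_jN_i(X_j)$, every term is nonnegative and contains the factor $p_i$, so $T_l(\bp)/p_i$ is a polynomial. Put $\bar\bp=(l\bp+\be_i)/(l+1)$. Then $\bp\le(1+1/l)\bar\bp$ coordinatewise and $\bar p_i\ge1/(l+1)$, so $T_l(\bp)/p_i\le3(l+1)T_l(\bar\bp)$. Thus $\sum_lT_l(\bp)/p_i$ converges locally uniformly on all of $\cS$. The lemma follows from \eqref{eq:cycle}.\qed

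\subsection{Proof of Theorem~\ref{thm:stab} and auxiliary results}

For a probability measure $\mm$ on $\Delta\times\mathbb R_+^k$, put $J_K(\mm)=\int\sum_iq_i\one(b_i>K)\,\mm(d\bq,d\bb)$. This is the rate at which customers join a backlog larger than $K$.

\begin{lemma}\label{lem:tight}
Assume \ref{as:sys}. Let $\mm_n$ be either the empirical distribution of $(\bq_m,\bb(X_m))$, $m\le n$, or the law of $(\bp^n,\bb(X(\bp^n)))$ for a fixed sequence $\bp^n\in\cS$. Then, almost surely in the first case,
\[
\lim_{K\to\infty}\limsup_nJ_K(\mm_n)=0\quad\Longrightarrow\quad\lim_{M\to\infty}\limsup_n\mm_n(|\bb|>M)=0.
\]
\end{lemma}

\begin{proof}
For integers $K>M$, let $G_{M,K}$ be the set of $\bb\in[0,\infty]^k$ in which every coordinate is below $M$ or above $K+1$, and at least one is above $K+1$. Put $f(x)=\sum_i(b_i(x)-K)^+$. Let $E_n$ be the event in \ref{as:sys}(ii) with $kM+1$ in place of $M$. Then
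\[
f(X_{n+1})-f(X_n)\le Y_n\one\big(b_{a_n}(X_n)>\tfrac K2\big)+Y_n\one\big(Y_n>\tfrac K2\big)-\one\big(\bb(X_n)\in G_{M,K},\,E_n\big).
\]
Indeed, the first two terms bound the only possible increase. On the event in the last term, either the system empties or its total backlog falls by at least $kM+1$. The small coordinates can lose at most $kM$. In either case the coordinates above $K+1$ lose at least one unit in total, which lowers their terms in $f$ by at least one.

Sum over $n$, and use $f\ge0$ and the strong law. For empirical distributions this gives
\begin{equation}\label{eq:balance}
\zeta_{kM+1}\,\mm_n(G_{M,K})\le \E Y\cdot J_{K/2}(\mm_n)+\E[Y;Y>K/2]+o(1).
\end{equation}
Applying this to a frozen stable process, whose time averages converge to stationary means, shows that every stationary law satisfies \eqref{eq:balance} without the $o(1)$. In both cases the hypothesis therefore gives $\lim_K\limsup_n\mm_n(G_{M,K})=0$ for every $M$.

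If the conclusion failed, a subsequence of the $\bb$-marginals would converge weakly on $[0,\infty]^k$ to a measure that charges the vectors with an infinite coordinate. For some $M$, this measure would give mass $\theta>0$ to those among them whose finite coordinates are all below $M$. That set lies in the open set $G_{M,K}$ for every $K$. Hence $\limsup_n\mm_n(G_{M,K})\ge\theta$ for every $K$, a contradiction.
\end{proof}

Let $\mm_n^0$ be the measure on $\Delta$ that puts mass $1/n$ at $\bp_m$ for each $m\le n$ with $X_m=0$.

\begin{lemma}\label{lem:recur}
Assume \ref{as:sys} and admissible steps. Almost surely, every weak limit point $\mm^0$ of $\mm_n^0$ satisfies $\int\ell\,d\mm^0\le1$. In particular $\mm^0(\Delta\setminus\cS)=0$.
\end{lemma}

\begin{proof}
Fix an integer $r$. The function $\ell_r(\bp)=\E_\bp(L\wedge r)$ is a polynomial. If $X_m=0$, let $L_m$ be the length of the cycle that starts at $m$. During the next $r$ steps the feedback is at most $\log(m+r+2)$ times a fixed polynomial in $Y_m+\dots+Y_{m+r}$. So, given $\cF_m$, the quantity $\max_{0\le j\le r}\|\bq_{m+j}-\bp_m\|$ tends to zero in probability as $m\to\infty$, uniformly in the past. Coupling with the process frozen at $\bp_m$, through the same $U$'s and $\xi$'s, gives
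\[
\E[L_m\wedge r\mid\cF_m]=\ell_r(\bp_m)+o(1)\quad\text{on }\{X_m=0\}.
\]
Cycles are disjoint, so $\sum_{m\le n}\one(X_m=0)(L_m\wedge r)\le n+r$. The $m$-th summand is $\cF_{m+r}$-measurable. The strong law, applied to each residue class modulo $r$, yields $\limsup_n\int\ell_r\,d\mm_n^0\le1$. Hence $\int\ell_r\,d\mm^0\le1$, and we let $r\to\infty$.
\end{proof}

Note that $\bp_{m+1}$ is $\cF_m$-measurable. By \ref{as:sys}(ii) and the strong law, almost surely,
\begin{equation}\label{eq:empty}
\int f\,d\mm_n^0\ \ge\ \frac{\zeta_M}{n}\sum_{m\le n}f(\bp_{m+1})\one(|\bb(X_m)|\le M)-o(1)
\end{equation}
for all integers $M$ and, by separability, for all continuous $f:\Delta\to[0,1]$.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Take $\bz=\be_k$ in \eqref{eq:regret}. By \ref{as:balk},
\[
\sum_{m\le n}\sum_ip_{m+1,i}\,\varphi(b_i(X_m))\le Rn+1/\gamma_n\le Cn.
\]
By \ref{as:sys}(i),
\[
\sum_iq_{m+1,i}\one(b_i(X_{m+1})>K)\le\epsilon_{m+1}+\one(Y_m>\tfrac K2)+\sum_ip_{m+1,i}\one(b_i(X_m)>\tfrac K2).
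\]
Hence the empirical distributions satisfy $\limsup_nJ_K(\mm_n)\le\P(Y>K/2)+C/\varphi(K/2)$. Lemma~\ref{lem:tight} gives (i), and then \eqref{eq:empty} with $f=1$ gives (ii).

For (iii), let $\mm$ be a limit point of the empirical distributions of the strategies. Pass to a further subsequence along which $\mm_n^0\to\mm^0$. Let $t_M$ be the $\limsup$ in (i). By \eqref{eq:empty}, $\int f\,d\mm^0\ge\zeta_M(\int f\,d\mm-t_M)$ for continuous $f:\Delta\to[0,1]$. Approximation in $L^1(\mm+\mm^0)$ extends this to the indicator of $\Delta\setminus\cS$. By Lemma~\ref{lem:recur}, $\mm(\Delta\setminus\cS)\le t_M$, and $t_M\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:crit} and auxiliary results}

The first lemma replaces the feedback in \eqref{eq:proj} by the stationary utility.

\begin{lemma}\label{lem:avg}
Assume \ref{as:sys}, \ref{as:reg} and admissible steps, and let $\cK\subseteq\cS$ be compact. Almost surely there are $n_0$ and a sequence $\eta_s\downarrow0$ with the following property. Suppose that $n_0\le n\le s<t$, that $X_n=0$, that $\bp_n,\dots,\bp_{t-1}\in\cK$, and that $\sum_{m=s}^{t-1}\gamma_m\le1$. Then for all $\bz\in\Delta$,
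\begin{equation}\label{eq:evi}
\sum_{m=s}^{t-1}\gamma_m\bu(\bp_m)'(\bz-\bp_m)\le\tfrac12\|\bp_s-\bz\|^2-\tfrac12\|\bp_t-\bz\|^2+\eta_s.
\end{equation}
\end{lemma}

\begin{proof}
In this proof $c$ denotes exponents that depend only on the kind of feedback and on $d$. We choose $\delta>0$ so small that $c\delta<\alpha-1/2$ for each of the finitely many exponents that occur. Let $\cK^+\subseteq\cS$ be a compact neighborhood of $\cK$.

\emph{Step 1: Cycles are short.} Let $\tau$ be large, and condition on $\cF_\tau$ with $X_\tau=0$ and $\bp_\tau\in\cK$. Put $l=\lceil\tau^\delta\rceil$. Call the cycle that starts at $\tau$ \emph{tame} if its length $L$ is at most $l$ and all its customers have $Y_m\le l$.

As long as $m\le\tau+l$ and $Y_\tau,\dots,Y_{m-1}\le l$, we have $|\bb(X_m)|\le l^2$ and $N_i(X_m)\le l$. Under (H) we also have $1/q_{m,i}\le k\log(m+2)\le l$. It follows from \eqref{eq:rule} that $\|\bg_m\|\le l^c$, and that
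\begin{equation}\label{eq:slow}
\|\bp_{m+1}-\bp_\tau\|+\|\bq_m-\bq_\tau\|+\|\bg_m-\bg(\bq_\tau,X_m)\|\le\theta:=l^c\tau^{-\alpha}.
\end{equation}
Let $\bar\bp=(\bq_\tau+\theta\be)/(1+k\theta)$, which lies in $\cK^+$ for large $\tau$. By \eqref{eq:slow}, at each of these steps action $i$ has conditional probability at most $(1+k\theta)\bar p_i$. The $\xi_m$ have the same law in the learning and the frozen processes. Therefore
\[
\P\big(L>l,\ Y_\tau,\dots,Y_{\tau+l-1}\le l\mid\cF_\tau\big)\le(1+k\theta)^l\,\P_{\bar\bp}(L>l).
\]
Since $l\theta\to0$, Assumptions \ref{as:sys} and \ref{as:reg} show that the cycle fails to be tame with probability $O(\tau^{-4})$. By Borel--Cantelli, all cycles that start in $\cK$ after some time $n_0$ are tame.

\emph{Step 2: The bias is small.} Define
\[
\bD_\tau=\one(\text{tame})\sum_{m=\tau}^{\tau+L-1}\big(\bg(\bq_\tau,X_m)-\bu(\bq_\tau)\big).
\]
Let $\tilde\bD_\tau$ be the same quantity for the process frozen at $\bq_\tau$ and driven by the same $U$'s and $\xi$'s. Both have norm at most $l^c$. By \eqref{eq:slow}, they differ with probability $O(l\theta)$. Without the indicator, the frozen sum has mean zero by \eqref{eq:cycle}, and second moment $O(\log^2\tau)$ by Appendix~\ref{app:cont}. Cauchy--Schwarz then bounds the mean of $\tilde\bD_\tau$ by $O(\tau^{-2}\log\tau)$. Hence
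\begin{equation}\label{eq:bias}
\|\bD_\tau\|=O(\tau^{c\delta}),\qquad\|\E[\bD_\tau\mid\cF_\tau]\|=O(\tau^{c\delta-\alpha}).
\end{equation}

\emph{Step 3: Summation.} Let $\tau$ run over the successive starting times of cycles with $\bp_\tau\in\cK$, omitting an initial segment. The $j$-th starting time is at least $j$. By \eqref{eq:bias}, the series $\sum_\tau\gamma_\tau\bD_\tau'(\bz-\bp_\tau)$ is the sum of an $L^2$-bounded martingale and an absolutely convergent series. It converges almost surely for each vertex $\bz$, and hence uniformly in $\bz\in\Delta$.

For $m$ in the cycle that starts at $\tau$, put
\[
w_m=\gamma_m\big[\bg_m'(\bz-\bp_{m+1})-\bu(\bq_\tau)'(\bz-\bp_m)\big].
\]
By \eqref{eq:slow}, the sum of $w_m$ over a tame cycle is
\begin{equation}\label{eq:onecycle}
\gamma_\tau\bD_\tau'(\bz-\bp_\tau)+O\big(\tau^{c\delta}(\tau^{-2\alpha}+\gamma_\tau-\gamma_{\tau+L})\big).
\end{equation}
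The errors are summable, because the differences $\gamma_\tau-\gamma_{\tau+L}$ with $2^j\le\tau<2^{j+1}$ add up to at most $\gamma_02^{-j\alpha}$. The sum over part of a tame cycle is $O(\tau^{c\delta-\alpha})$. So $\sum_{m=s}^{t-1}w_m\to0$ as $s\to\infty$, uniformly over the $n$, $t$ and $\bz$ in the statement. Finally, $\bu(\bq_\tau)-\bu(\bp_m)\to0$ uniformly over tame cycles, since $\bu$ is uniformly continuous on $\cK^+$. Summing \eqref{eq:proj} now gives \eqref{eq:evi}.
\end{proof}

The next lemma is deterministic. We interpolate a sequence by holding $\bp_m$ for a time $\gamma_m$.

\begin{lemma}\label{lem:compact}
Let $\bu$ be continuous on a compact set $\cK\subseteq\cS$, and let $B=\max_\cK\|\bu\|$. Suppose that $\bp_s,\dots,\bp_{t-1}\in\cK$ and that \eqref{eq:evi} holds on all subintervals of $[s,t]$ with error $\eta$. Then
\begin{equation}\label{eq:lip}
\|\bp_t-\bp_s\|\le2B\sum_{m=s}^{t-1}\gamma_m+\sqrt{2\eta}.
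\end{equation}
Any sequence of such interpolated paths on $[0,h]$, with $\eta\to0$ and $\max_m\gamma_m\to0$, has a subsequence that converges uniformly to a solution of \eqref{eq:ode}.
\end{lemma}

\begin{proof}
Let $D=\max_{s\le m\le t}\|\bp_m-\bp_s\|$. Taking $\bz=\bp_s$ gives $D^2/2\le BD\sum\gamma_m+\eta$, which implies \eqref{eq:lip}. By the Arzel\`a--Ascoli argument, a subsequence has a Lipschitz uniform limit. This limit satisfies
\[
\int_s^t\bu(\bp(r))'(\bz-\bp(r))\,dr\le\tfrac12\|\bp(s)-\bz\|^2-\tfrac12\|\bp(t)-\bz\|^2
\]
for all $s<t$ and $\bz\in\Delta$. Differentiating gives \eqref{eq:ode}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
On \eqref{eq:event}, some limit point of $\mm_n^0$ is nonzero. By Lemma~\ref{lem:recur} it charges the open set $\{\Lambda<c_0-1\}$ for some integer $c_0$. So there are infinitely many $n$ with $X_n=0$ and $\Lambda(\bp_n)<c_0-1$. Take a late such $n$, and use Lemma~\ref{lem:avg} with $\cK=\{\Lambda\le c_0+1\}$. The lemma holds almost surely for all integers $c_0$ at once.

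Consider $s\ge n$ with $\bp_n,\dots,\bp_s\in\cK$ and $\Lambda(\bp_s)\le c_0$. For $h\in(0,1/2)$, let $t(s)$ be the first $t$ with $\sum_{m=s}^{t-1}\gamma_m\ge h$. Given $\beta\in(0,1/4)$, we can fix $h$ so that the following hold.
\begin{enumerate}
\item[(a)] If $s$ is large, then $\bp_m\in\cK$ and $|\Lambda(\bp_m)-\Lambda(\bp_s)|<\beta$ for $s\le m\le t(s)$.
\item[(b)] For each compact $F\subseteq\{\Lambda\le c_0\}\setminus\cS^e$ there is $\theta>0$ such that $\Lambda(\bp_{t(s)})\le\Lambda(\bp_s)-\theta$ whenever $s$ is large and $\bp_s\in F$.
\end{enumerate}
Statement (a) follows by induction on $m$ from \eqref{eq:lip} and the uniform continuity of $\Lambda$ near $\{\Lambda\le c_0\}$. If (b) failed, Lemma~\ref{lem:compact} would give a solution with $\bp(0)\in F$ and $\Lambda(\bp(h))\ge\Lambda(\bp(0))$, contrary to \ref{as:lyap}. In both statements, ``large'' means only that $\eta_s$ and $\gamma_s$ are below a threshold that does not depend on $n$.

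The set $\Lambda(\cS^e)$ is closed, because $\cS^e$ is closed in $\cS$ and the sublevel sets are compact. Let $c\le c_0$ lie outside it, and take $\beta$ so small that $[c-\beta,c]$ does too. If $s$ is large and $\Lambda(\bp_s)\le c$, then $\Lambda(\bp_{t(s)})\le c$. This follows from (a) when $\Lambda(\bp_s)\le c-\beta$, and otherwise from (b) with $F=\{c-\beta\le\Lambda\le c\}$. Iterating, we find that for large $s$,
\begin{equation}\label{eq:trap}
\Lambda(\bp_s)\le c\quad\Longrightarrow\quad\Lambda(\bp_m)\le c+\beta\ \text{ for all }m\ge s.
\end{equation}

By \ref{as:lyap}, the permitted values of $c$ are dense. Choose one in $(c_0-1,c_0-1/2)$, and take $s=n$ late enough. Then $\Lambda(\bp_m)\le c_0-1/4$ for all $m\ge n$, which is the first assertion. Next apply \eqref{eq:trap} with $c$ slightly above $\liminf_m\Lambda(\bp_m)$ and $\beta$ small. This shows that $\Lambda(\bp_m)$ converges. If $\bp_m$ had a limit point outside $\cS^e$, then (b), applied to a compact neighborhood of that point, would contradict this convergence.
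\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:exist} and \ref{lem:lyap}}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Under \ref{as:balk}, $\be_k\in\cS$ and $\bu(\bp)'(\be_k-\bp)=-\bu(\bp)'\bp$. Suppose that $\bp^n\in\cS$, $\bp^n\to\bp$ and $-\bu(\bp^n)'\bp^n\le C$. We must show that $\bp\in\cS$. By \ref{as:balk}, $\sum_ip_i^n\,\E\varphi(b_i(X(\bp^n)))\le R+C$. Lemma~\ref{lem:tight} then gives $M$ with $\P(|\bb(X(\bp^n))|\le M)\ge1/2$ for large $n$. By stationarity and \ref{as:sys}(ii),
\[
1/\ell(\bp^n)=\P(X(\bp^n)=0)\ge\zeta_M/2.
\]
The function $\ell=\sup_r\ell_r$ is lower semicontinuous, so $\ell(\bp)<\infty$.

Now suppose that the boundary repels, with reference point $\bz$. The set $\cK=\{\bp\in\cS:\bu(\bp)'(\bz-\bp)\le0\}$ is compact and contains $\bz$. Take a continuous $\chi:\Delta\to[0,1]$ that equals one on $\cK$ and has compact support in $\cS$. The field $\mathbf w(\bp)=\chi(\bp)\bu(\bp)+(1-\chi(\bp))(\bz-\bp)$ is continuous on $\Delta$. By Brouwer's theorem, $\bp\mapsto\pi_\Delta(\bp+\mathbf w(\bp))$ has a fixed point. At this point $\mathbf w(\bp)'(\bq-\bp)\le0$ for all $\bq\in\Delta$. Outside $\cK$ we have $\mathbf w(\bp)'(\bz-\bp)>0$. So the fixed point lies in $\cK$, where $\mathbf w=\bu$, and it is an equilibrium.
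\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lyap}]
Taking $\bz=\bp(t\pm s)$ in \eqref{eq:ode} and letting $s\downarrow0$ gives $\bu(\bp)'\dot\bp=\|\dot\bp\|^2$ almost everywhere. In particular $\|\dot\bp\|\le\|\bu(\bp)\|$.

A coercive potential therefore satisfies $\frac d{dt}\Phi(\bp(t))=-\|\dot\bp\|^2$. It decreases strictly on $[0,t]$ unless the solution is constant there, in which case $\bp(0)\in\cS^e$. An equilibrium with support $I$ is a critical point of the restriction of $\Phi$ to the stable strategies with that support. This restriction is smooth by Lemma~\ref{lem:cont}. By Sard's theorem $\Phi(\cS^e)$ has measure zero, so we may take $\Lambda=\Phi$.

In the monotone case we use the contraction argument for monotone operators \cite{Bz}. An equilibrium $\bp^e$ exists by Lemma~\ref{lem:exist}, and strict monotonicity makes it unique. Because the boundary repels, the gap $G(\bp)=\max_{\bz\in\Delta}\bu(\bp)'(\bz-\bp)$ has compact sublevel sets. Local solutions exist: apply Lemma~\ref{lem:compact} to the iteration $\bp\mapsto\pi_\Delta(\bp+\gamma\bu(\bp))$, which satisfies \eqref{eq:evi} with error $O(\gamma)$. Any two solutions satisfy
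\begin{equation}\label{eq:contract}
\tfrac12\tfrac d{dt}\|\bp-\bq\|^2\le(\bu(\bp)-\bu(\bq))'(\bp-\bq)\le0.
\end{equation}
Comparing a solution with its own time shifts gives $\|\dot\bp(t)\|\le\|\bu(\bp(0))\|$. By \eqref{eq:ode}, it follows that $G(\bp(t))\le\sqrt2\,\|\bu(\bp(0))\|$. So solutions that start in a compact subset of $\cS$ stay in a compact subset of $\cS$, and they define a global nonexpansive semiflow $\phi_t$. Put
\[
\Lambda(\bp)=\sup_{t\ge0}G(\phi_t\bp)+\|\bp-\bp^e\|^2.
\]
This function is continuous, by nonexpansiveness and the uniform continuity of $G$ on compact sets. Its sublevel sets are compact since $\Lambda\ge G$. The first term does not increase along solutions. The second decreases strictly away from $\bp^e$, by \eqref{eq:contract} with $\bq\equiv\bp^e$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rate}}

Let $\beta\in(0,1)$. Use the notation of Lemma~\ref{lem:avg}, with $\cK$ a small neighborhood of $\bp^e$ and $\delta$ so small that $\beta+c\delta<1$. Here $\bq_\tau=\bp_\tau$. By \eqref{eq:proj} and \eqref{eq:onecycle} with $\bz=\bp^e$, a tame cycle that starts in $\cK$ satisfies
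\[
\|\bp_{\tau+L}-\bp^e\|^2\le(1-L/\tau)\|\bp_\tau-\bp^e\|^2+2\gamma_\tau\bD_\tau'(\bp_\tau-\bp^e)+O(\tau^{c\delta-2}).
\]
Put $V_n=n^\beta\|\bp_n-\bp^e\|^2$ and multiply by $(\tau+L)^\beta\le\tau^\beta(1+L/\tau)$. With \eqref{eq:bias}, this gives
\[
\E[V_{\tau+L}\one(\text{tame})\mid\cF_\tau]\le V_\tau+O(\tau^{\beta+c\delta-2}).
\]
Follow $V$ along regeneration times from the $j$-th one onward, and set it to zero after the first cycle that is not tame or starts outside $\cK$. Adding the tail of a convergent deterministic series makes it a nonnegative supermartingale, so it is almost surely bounded. On \eqref{eq:event}, it is never set to zero once $j$ is large enough. Within a tame cycle the strategy moves by $O(\tau^{c\delta-1})$, so $V_n$ is bounded over all $n$.\qed

\section{Proofs for applications and examples}\label{app:appl}

We verify \ref{as:reg} with the following criterion, which is in the spirit of \cite{DM}.

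\begin{lemma}\label{lem:moments}
Assume \ref{as:sys}, and fix $\cK\subseteq\Delta$ and $r\ge1$. Suppose there are $T$ and $y_0$ with the following property. For every $\bp\in\cK$ and every initial state with total backlog $y\ge y_0$, the frozen process has a stopping time, at most $Ty$ steps later, at which the total backlog has $L^r$ norm at most $3y/4$. Then $\sup_{\bp\in\cK}\E_\bp L^r<\infty$.
\end{lemma}

\begin{proof}
Iterating the hypothesis shows that the time needed to reach $\{|\bb|<y_0\}$ from backlog $y$ has $L^r$ norm at most $\sum_{j\ge0}(3/4)^jTy=4Ty$. So the time between successive visits to this set has conditional $L^r$ norm at most $C=1+4T(y_0+\|Y\|_r)$. Each visit is followed by the empty state with probability at least $\zeta_{y_0}$. Hence $\|L\|_r\le C\sum_{j\ge0}(1-\zeta_{y_0})^{j/r}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

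For $R\ge1$, a cycle of length one leaves $\be_1$ unchanged. So for any $n_0$ we have $\bp^{(1)}=\dots=\bp^{(n_0)}=\be_1$ with positive probability.

Suppose that $p_1^{(n)}\ge0.9$; the case $p_2^{(n)}\ge0.9$ is symmetric. In the process frozen at $\bp^{(n)}$, the first workload dominates a random walk with exponential moments and drift at least $0.9-0.25$. Call iteration $n$ \emph{long} if $L\ge n$, and \emph{short} otherwise. It is long with probability at least some $c>0$. Outside an event of probability $O(n^{-2})$, we have:
\begin{enumerate}
\item[(a)] if the iteration is short, then $L\le n^{0.1}$ and the sum in \eqref{eq:trunc} has norm at most $n^{0.4}$;
\item[(b)] $\sum_{j\le n}X_j^{[1]}\ge n^2/10$;
\item[(c)] $\sum_{j\le n}X_j^{[2]}\le Kn$, for a constant $K$ that does not depend on $R$.
\end{enumerate}
Statements (a) and (b) follow from Chernoff bounds. For (c), the second queue is dominated by an M/M/1 queue with joining probability $0.1$ and load $0.4$. The first $n$ workloads of that queue sum to at most its first $n$ cycle sums, which are iid with a finite fourth moment.

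Let $R\ge K+3$ and let $n$ be large. In a long iteration satisfying (b) and (c), the vector projected in \eqref{eq:trunc} has second coordinate at least $2$ and other coordinates at most $1$. Its projection is $\be_2$.

The probability that $\lceil n^{0.1}\rceil$ consecutive iterations from $n$ onward all start with $\max(p_1,p_2)\ge0.9$ and are all short is at most $(1-c)^{n^{0.1}}$. By (a), a run of at most that many short iterations moves the strategy by $O(n^{-1/2})$. All the exceptional probabilities are summable. So if $n_0$ is large, then with conditional probability at least $1/2$ no exceptional event occurs from $n_0$ onward. In that case $\max(p_1^{(n)},p_2^{(n)})\ge0.9$ for all $n$, by induction.\qed

\subsection{Proof of Theorem~\ref{thm:par}}

Below, $i$ ranges over the queues. Let $b_i(x)=x^{[i]}$, with zero backlog for balking, and let $Y=\sum_iB_i$. Then \ref{as:sys} holds. Under $\P_\bp$, workload $i$ is the reflection of a random walk $S^{[i]}$ with increments $\one(a=i)B_i-A$.

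\emph{Regularity.} Suppose $\lambda p_i\ge\mu_i$. At the end of a cycle $S_L^{[i]}\le0$, with strict inequality with positive probability. Wald's identity then excludes $\E_\bp L<\infty$.

Now let $\cK$ be a compact subset of $\{\bp:\lambda p_i<\mu_i\text{ for all }i\}$. From total backlog $y$, workload $i$ after $m$ steps is at most $(y+S_m^{[i]})^++W_m^{[i]}$, where $W^{[i]}$ is the workload started from zero. Each term is stochastically largest when $p_i$ takes its maximum over $\cK$. The second term is dominated by a stationary GI/G/1 waiting time, whose $r$-th moment is finite when the service time has $r+1$ moments \cite[Thm.~X.2.1]{As}. For $m=\lfloor Ty\rfloor$ with $T$ large, the first term has $L^r$ norm $o(y)$, by the law of large numbers and uniform integrability. Lemma~\ref{lem:moments} shows that $\cS=\{\bp:\lambda p_i<\mu_i\text{ for all }i\}$. This set is nonempty by hypothesis, and \ref{as:reg} holds.

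\emph{Monotonicity.} The stationary workload $i$ is distributed as $\sup_mS_m^{[i]}$. By coupling, it is stochastically increasing in $p_i$, and strictly so because $\P(B_i>A)>0$. As $\lambda p_i\uparrow\mu_i$, it increases to the supremum of a nondegenerate centered walk, which is infinite. So $u_i$ depends only on $p_i$, is strictly decreasing, and tends to $-\infty$ at the critical load. The game is therefore strictly monotone. For $\bz\in\cS$,
\[
\bu(\bp)'(\bz-\bp)=\bu(\bz)'(\bz-\bp)+\sum_i\big(u_i(p_i)-u_i(z_i)\big)(z_i-p_i).
\]
All terms of the sum are nonnegative, and one of them diverges at any boundary point. Thus the boundary repels, and Lemma~\ref{lem:lyap} gives \ref{as:lyap} and uniqueness.

\emph{Stability of the learning process.} We combine a drift bound with \eqref{eq:regret}, as in primal--dual analyses of online optimization such as \cite{YNW}. Regard $v_i$ as a function of workload $i$, and put $h_i(w)=v_i(0)-v_i(w^+)$. This function is nonnegative, nondecreasing, Lipschitz and unbounded. Let $V(x)=\sum_i\mu_i\int_0^{x^{[i]}}h_i(w)\,dw$.

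Fix $\bz\in\cS$, and choose constants $\bar A$ and $\varepsilon>0$ with $\mu_i\E(A\wedge\bar A)\ge z_i+\varepsilon$ for all $i$. Replacing $A$ by $A\wedge\bar A$ can only increase the next value of $V$. Taylor's formula therefore gives
\begin{equation}\label{eq:drift}
\E[V(X_{m+1})-V(X_m)\mid\cF_m]\le C+\sum_ih_i(X_m^{[i]})(p_{m,i}-z_i-\varepsilon).
\end{equation}
By \eqref{eq:regret}, $\sum_{m<n}\sum_ih_i(X_m^{[i]})(p_{m+1,i}-z_i)\le Cn$. Since $\E|h_i(X_{m+1}^{[i]})-h_i(X_m^{[i]})|\le C$, shifting the index gives $\sum_{m\le n}\sum_i\E[h_i(X_m^{[i]})(p_{m,i}-z_i)]\le Cn$. Summing \eqref{eq:drift} and using $V\ge0$, we obtain
\[
\varepsilon\sum_{m\le n}\sum_i\E\,h_i(X_m^{[i]})\le Cn.
\]
By Fatou's lemma, $\liminf_nn^{-1}\sum_{m\le n}\sum_ih_i(X_m^{[i]})$ is almost surely finite. So some set $\{|\bb|\le M\}$ is visited with positive upper frequency. By \eqref{eq:empty}, the event \eqref{eq:event} has probability one, and Theorem~\ref{thm:crit} applies.\qed

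\subsection{Proof of Theorem~\ref{thm:kelly}}

Choose the time unit so that $\lambda=1$. Let $b_i$ be the number of remaining service stages of the action-$i$ customers, and let $\bar s\ge1$ bound the route lengths. Then \ref{as:sys} holds and $|Q|\le|\bb|\le\bar s|Q|$. Routes of different actions are regarded as distinct, and $\lambda_r(\bp)$ is the probability of route $r$. We may generate the action and the route of customer $m$ together by inverting $U_m$.

\textbf{Fluid limits.} Let station $j$ have a Poisson clock of rate $\mu_j$ for its potential service completions, and let $\sigma_{m,j}$ be the number of ticks between arrivals $m$ and $m+1$. Extend the iid sequence $(U_m,\sigma_m)$ to $m\in\mathbb Z$, and put $Q(m)=0$ for $m<1$. Let $Z_n$ be the least $z\ge1$ such that
\[
\Big|\sum_{m\in I}\big(\one(U_m\le x)-x\big)\Big|\le z+|I|^{2/3},\qquad
\Big|\sum_{m\in I}(\sigma_{m,j}-\mu_j)\Big|\le z+|I|^{2/3}
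\]
for all $x\in[0,1]$, all $j$, and all integer intervals $I$ that begin at $n$ or end at $n-1$. The Dvoretzky--Kiefer--Wolfowitz inequality and Chernoff bounds give $\E Z_n<\infty$. The sequence $Z_n$ is stationary, so $\sum_{n\le N}Z_n=O(N)$ almost surely.

Take any sequence of sample paths and times $n$ such that $y=|Q(n)|$ satisfies $Z_n/y\to0$. Center time at $n$, and divide time and customer counts by $y$. Increments of the counts are bounded by the numbers of arrivals and clock ticks. So along a subsequence the scaled queue lengths converge, uniformly on compact intervals, to a Lipschitz function $Q(t)$ with $|Q(0)|=1$.

Consider an interval on which the strategies converge uniformly to a constant $\bp$. A \emph{class} $f=(r,s)$ is a stage of a route. Let $A_f$ and $D_f$ be the limits of its scaled cumulative arrivals and departures on the interval, with the initial content counted in $A_f$. Let $A_j$ and $D_j$ be their sums over the classes at station $j$. As usual \cite{D,Br}, these Lipschitz limits satisfy the \emph{fluid equations}
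\begin{gather*}
\dot A_{(r,1)}=\lambda_r(\bp),\qquad\dot A_{(r,s+1)}=\dot D_{(r,s)},\qquad Q_j=A_j-D_j\ge0,\\
\dot D_j\le\mu_j\ \text{ with equality when }Q_j>0,\qquad A_f=\Gamma_f(A_j),\qquad D_f=\Gamma_f(D_j).
\end{gather*}
Here $j$ is the station of $f$, and $\Gamma_f(w)$ is the limiting amount of class $f$ among the first $w$ units in the order of service at $j$. The functions $\Gamma_f$ at a station are nondecreasing and sum to $w$. The first equation holds because $Z_n$ controls all thresholds $x$ at once. The last two express the FCFS discipline.

The next lemma is Bramson's entropy computation \cite{Br}. We perturb the reference rates to make it uniform over all $\bp\in\Delta$.

\begin{lemma}\label{lem:entropy}
There are $c,C>0$, depending only on the network, with the following property. For every fluid solution, with any $\bp\in\Delta$, and every $\eta\in(0,1/2)$, there is a Lipschitz function $F(t)$ such that
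\begin{gather}
\sum_jQ_j(1-\rho_j)-C\eta|Q|\ \le\ F\ \le\ C\log(1/\eta)\,|Q|,\label{eq:Fbounds}\\
\dot F\le C\eta-c\sum_j\dot Q_j^2\quad\text{almost everywhere.}\label{eq:Fdot}
\end{gather}
Moreover, for each $\varepsilon>0$ there are $s_\varepsilon,c_\varepsilon>0$, depending only on $\varepsilon$ and the network, such that
\begin{equation}\label{eq:dissip}
\sum_jQ_j(t)(1-\rho_j)\ge\varepsilon|Q(t)|\quad\Longrightarrow\quad\int_t^{t+s_\varepsilon|Q(t)|}\sum_j\dot Q_j^2\ \ge\ c_\varepsilon|Q(t)|,
\end{equation}
provided the solution is defined on the interval of integration.
\end{lemma}

\begin{proof}
For $f=(r,s)$ put $\bar\lambda_f=\lambda_r+\eta$, and let $\dot\Gamma_f$ be the derivative of $\Gamma_f$. Define
\[
F(t)=\sum_j\int_{D_j(t)}^{A_j(t)}\sum_{f\text{ at }j}\dot\Gamma_f(w)\log\frac{\mu_j\dot\Gamma_f(w)}{\bar\lambda_f}\,dw.
\]
The integrand is at most $\log(\mu_j/\eta)$. By the log-sum inequality it is at least $-\log\bar\rho_j\ge1-\bar\rho_j$, where $\bar\rho_j=\sum_{f\text{ at }j}\bar\lambda_f/\mu_j=\rho_j+O(\eta)$. This proves \eqref{eq:Fbounds}.

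Let $H(x,y)=x\log(x/y)-x+y\ge0$. The chain rule for monotone Lipschitz substitutions gives $\dot A_f=\dot\Gamma_f(A_j)\dot A_j$ and $\dot D_f=\dot\Gamma_f(D_j)\dot D_j$ almost everywhere, and hence
\[
\dot F=\sum_f\big[H(\dot A_f,\bar\lambda_f)-H(\dot D_f,\bar\lambda_f)\big]-\sum_j\big[H(\dot A_j,\mu_j)-H(\dot D_j,\mu_j)\big].
\]
The linear terms of $H$ cancel between the two sums. The first sum telescopes along each route, leaving at most $H(\lambda_r,\lambda_r+\eta)\le\eta$ per route. If $Q_j>0$, then $\dot D_j=\mu_j$, and the $j$-th bracket equals $H(\dot A_j,\mu_j)$. This is at least $c\dot Q_j^2$ because all rates are bounded. Almost everywhere on $\{Q_j=0\}$ we have $\dot A_j=\dot D_j$, so the bracket and $\dot Q_j$ both vanish. This proves \eqref{eq:Fdot}.

Under the premise of \eqref{eq:dissip}, with $Q(t)\ne0$, some station has $Q_j(t)(1-\rho_j)\ge\varepsilon|Q(t)|/J$. Then $Q_j(t)\ge\varepsilon|Q(t)|/J$ and $1-\rho_j\ge\varepsilon/J$. If this station is busy throughout $[t,t+s]$, counting the visits it can serve gives $\mu_js\le\bar s|Q(t)|+\mu_j\rho_js$. So it empties within time $s_\varepsilon|Q(t)|$, where $s_\varepsilon=\bar sJ/(\varepsilon\min_j\mu_j)$. Cauchy--Schwarz gives \eqref{eq:dissip} with $c_\varepsilon=\varepsilon^2/(J^2s_\varepsilon)$.
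\end{proof}

\textbf{Regularity and part (a).} Let $\cK\subseteq\cS$ be compact, and let $\varepsilon=\min_{\bp\in\cK,\,j}(1-\rho_j(\bp))$. For $\bp\in\cK$ the premise of \eqref{eq:dissip} always holds. Take a fluid solution on $[0,\infty)$ with $|Q(0)|=1$, and put $t_0=0$ and $t_{i+1}=t_i+s_\varepsilon|Q(t_i)|$. For a small fixed $\eta$, Lemma~\ref{lem:entropy} gives $F\ge0$ and $F(t_{i+1})\le F(t_i)-c(t_{i+1}-t_i)$, with $c>0$ depending on $\cK$. So the $t_i$ are bounded by some $T_0=T_0(\cK)$, and $Q$ vanishes at their limit.

It follows that there is $K$ such that, in any process frozen in $\cK$, if $y=|Q(n)|\ge KZ_n$ then $|Q|$ falls below $y/(2\bar s)$ within $(T_0+1)y$ steps. Otherwise a sequence of counterexamples with $K\to\infty$ would have a fluid limit that does not vanish by time $T_0$. Stop the process when this fall occurs, or after $\lfloor(T_0+1)y\rfloor$ steps. The backlog has then halved, except on an event of probability at most $\P(Z_n>y/K)=o(1)$, on which it is $O(y)$. Lemma~\ref{lem:moments} gives \ref{as:reg}. The potential \eqref{eq:kellypot} and Lemma~\ref{lem:lyap} give \ref{as:lyap}.

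Action-$i$ customers are found only at stations with $n_{ij}>0$. So under either feedback $g_i\le R_i-cN_i\le R_i-cb_i/\bar s$. With balking, \ref{as:balk} therefore holds, and part (a) follows from Theorem~\ref{thm:main}.

\textbf{Misleading times.} We now use feedback (F) and the steps \eqref{eq:cap}. Fix $\bz\in\cS$ and $\varepsilon>0$ with $\rho_j(\bz)\le1-3\varepsilon$ for all $j$. Call a time $n$ \emph{misleading} if
\[
\sum_jQ_j(n)\big(1-\rho_j(\bp_{n+1})\big)\ge\varepsilon|Q(n)|>0.
\]

\begin{lemma}\label{lem:mislead}
Almost surely there is a finite random constant $C_*$ such that, for all $N$,
\[
\sum_{n\le N}|Q(n)|\,\one(n\text{ is misleading})\le\varepsilon\sum_{n\le N}|Q(n)|+C_*N.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: The past of a misleading time.} We claim that there is $C_1$, depending only on $\varepsilon$ and the network, with the following property. For each large $T$ there is $K$ such that every misleading $n$ with $y=|Q(n)|\ge KZ_n$ satisfies:
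\begin{enumerate}
\item[(i)] $|Q(m)|\ge y/(C_1\log T)$ for all integers $m\in[n-Ty,n]$;
\item[(ii)] at most $C_1y\log T$ of these $m$ are misleading and have $y/2\le|Q(m)|\le2y$.
\end{enumerate}
Fix $T$, and take any sequence of sample paths and misleading times with $Z_n/y\to0$. It suffices to show that (i) and (ii) eventually hold along a subsequence. Pass to a subsequence that has a fluid limit on $[-T,0]$ and along which $\bp_{n+1}\to\bp$.

Let $[t_1,0]\subseteq[-T,0]$ be an interval on which the limit $|Q|$ is positive. At the corresponding $O(y)$ steps, $M_m$ is at least a constant times $y$, and $\|\bg_m\|=O(y)$. By \eqref{eq:cap}, the strategy moves by $O(1/\log y)$ in total. So the limit solves the fluid equations on $[t_1,0]$ with the constant strategy $\bp$.

Apply Lemma~\ref{lem:entropy} with $\eta=T^{-2}$. Since $n$ is misleading, \eqref{eq:Fbounds} gives $F(0)\ge\varepsilon-C\eta$. By \eqref{eq:Fdot}, $F(t)\ge F(0)-C\eta T\ge\varepsilon/2$ on $[t_1,0]$ if $T$ is large. By \eqref{eq:Fbounds} again,
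\[
|Q(t)|\ge\frac{\varepsilon}{4C\log T}\qquad\text{on }[t_1,0].
\]
This bound does not depend on $t_1$. By continuity $|Q|$ has no zero in $[-T,0]$, and we may take $t_1=-T$. This gives (i) for any $C_1>4C/\varepsilon$.

Let $\mathcal B$ be the closed set of $t\in[-T,0]$ at which $1/2\le|Q(t)|\le2$ and the premise of \eqref{eq:dissip} holds. At $t_*=\min\mathcal B$ we have $F(t_*)\le4C\log T$, while $F(0)\ge0$. By \eqref{eq:Fdot},
\[
\int_{t_*}^0\sum_j\dot Q_j^2=O(\log T).
\]
For each $t\in\mathcal B$ with $t\le-2s_\varepsilon$, the integral over $[t,t+2s_\varepsilon]$ is at least $c_\varepsilon/2$. By Fubini's theorem, $\mathcal B$ has measure $O(\log T)$, with a constant that depends only on $\varepsilon$ and the network. By uniform convergence, the scaled times counted in (ii) eventually lie in any given neighborhood of $\mathcal B$. This gives (ii) once $C_1$ is large enough.

\emph{Step 2: A covering argument.} For $w\in\{1,2,4,\dots\}$, let $\mathcal B_w$ be the set of misleading $n\le N$ with $|Q(n)|\ge KZ_n$ and $w\le|Q(n)|<2w$. Take the largest $n\in\mathcal B_w$, remove the interval $[n-T|Q(n)|,n]$, and repeat with what remains. The resulting intervals are disjoint and cover $\mathcal B_w$. By (ii), a fraction at most $C_1(\log T)/T$ of the integers in each interval belong to $\mathcal B_w$. By (i), all of its integers $m$ satisfy $|Q(m)|\ge w/(C_1\log T)$. Hence
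\[
\#\mathcal B_w\le\frac{C_1\log T}{T}\,\#\{m\le N:w\le C_1|Q(m)|\log T\}.
\]
Multiplying by $2w$ and summing over $w$ gives
\[
\sum_w\sum_{n\in\mathcal B_w}|Q(n)|\le\frac{4C_1^2\log^2T}{T}\sum_{m\le N}|Q(m)|.
\]
Choose $T$ so that the coefficient is at most $\varepsilon$. The remaining misleading times contribute at most $K\sum_{n\le N}Z_n=O(N)$.
\end{proof}

\textbf{Proof of part (b).} By the form of the forecasts and the choice of $\bz$,
\begin{align*}
\bg_n'(\bz-\bp_{n+1})&\ge c_w\sum_jQ_j(n)\big(\rho_j(\bp_{n+1})-\rho_j(\bz)\big)-C\\
&\ge c_w|Q(n)|\big(2\varepsilon-\one(n\text{ is misleading})\big)-C.
\end{align*}
By Lemma~\ref{lem:mislead} there is a finite random $C_2$ such that all partial sums of
\[
\bg_n'(\bz-\bp_{n+1})-c_w\varepsilon|Q(n)|+C_2
\]
are nonnegative. Summation by parts shows that they remain nonnegative when the terms are weighted by the nonincreasing sequence $\gamma_n$. With \eqref{eq:proj}, we obtain
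\begin{equation}\label{eq:final}
c_w\varepsilon\sum_{n\le N}\gamma_n|Q(n)|\le1+C_2\sum_{n\le N}\gamma_n\qquad\text{for all }N.
\end{equation}

Suppose that $\sum_n\gamma_n<\infty$. Then $n\gamma_n\to0$ by monotonicity. So the second term in \eqref{eq:cap} is eventually the minimum, and $M_n\to\infty$. The sequence $M_n$ increases in unit steps. When it first reaches a large integer $m$, we have $\gamma_n|Q(n)|=(m-2)/(m^2\log m)$. These terms have an infinite sum, contrary to \eqref{eq:final}. Thus $\sum_n\gamma_n=\infty$, and the steps are admissible.

Next, $\liminf_NN^{-1}\sum_{n\le N}|Q(n)|$ is finite. Otherwise, for every $C_3$ the partial sums of $|Q(n)|-C_3$ would be bounded below, and so would the $\gamma_n$-weighted partial sums. This contradicts \eqref{eq:final} when $c_w\varepsilon C_3>C_2$. So some set $\{|\bb|\le M\}$ is visited with positive upper frequency. By \eqref{eq:empty}, the event \eqref{eq:event} has probability one, and Theorem~\ref{thm:crit} completes the proof.\qed

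\end{document}
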